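\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rot}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Bounded and unbounded motion in the elastic impact oscillator
at all frequencies and clearances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The boundedness problem for the sinusoidally forced elastic impact
oscillator is solved for every forcing frequency $\omega$ and every clearance.
At zero clearance the twist of the impact map vanishes through fifth order in
the inverse velocity, and the sixth-order twist is found in closed form.
Unbounded motions exist there exactly when $\omega=1$ or $\omega/2$ is rational
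with denominator $q=1,3,4,5$ or $6$. They grow like $t^{1/q}$. At the critical
clearance of the main resonances there are motions growing like $t^{2/3}$.
Finally, for any trigonometric polynomial forcing and any clearance, all motions
are shown to be bounded at every irrational frequency, Liouville numbers
included, and at all but a discrete set of rational frequencies.
\end{abstract}

\section{Introduction}

An undamped mass on a linear spring is driven periodically and rebounds
elastically from a rigid wall. In scaled variables its motion obeys
\begin{equation}\label{eq:osc}
\ddot x+x=p(\omega t)\quad(x<\sigma),\qquad
\dot x\mapsto-\dot x\quad(x=\sigma),
\end{equation}
where $\omega>0$ is the forcing frequency, $\sigma$ is the clearance and $p$ has
period $2\pi$. The standard case is $p=\cos$. We ask for which parameters the
forcing can drive the mass to arbitrarily high velocities.

Lamba \cite{La} proved for $p=\cos$ that all motions are bounded if
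$\sigma\ne0$ and $\omega$ is not an even integer. For even $\omega$ he found
unbounded motions when $|\sigma|<|\gamma|$, where $\gamma=1/(1-\omega^2)$, and
reported numerical evidence of boundedness when $|\sigma|>|\gamma|$. He left
undecided the case $\sigma=0$, in which the twist used in his proof vanishes,
and the case $|\sigma|=|\gamma|$. For $p\in C^{2+\epsilon}$ of mean zero and
$\sigma\neq0$ he obtained boundedness at almost every frequency. Invariant
curves for oscillators with an obstacle have since been studied in
\cite{Zh,O02,QS}. To our knowledge those results, like Lamba's, need a
non-vanishing leading-order twist.

More is known about the related asymmetric oscillator
\begin{equation}\label{eq:asym}
\ddot x+Ax^+-Bx^-=p(\omega t),\qquad A,B>0 .
\end{equation}
When the ratio of the free and forcing periods is irrational, solutions are
bounded if $p$ is smooth with non-zero mean \cite{O01}. For analytic $p$ of mean
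zero, the analogue of $\sigma=0$, Li and Li \cite{LL21} proved boundedness under
a Bruno condition. For a rational ratio, a first-order resonance function gives
unbounded solutions when it has a simple zero \cite{AO}, or a degenerate one
\cite{LL24}. The work closest to ours is that of Liang and Li \cite{LiL}, who
treat the case in which this function vanishes identically. They give sufficient
conditions for escape from a normal form of order four, in our counting, and
classify the equations $\ddot x+4x^+-x^-=\cos kt$ for integer $k$.

Here we settle (\ref{eq:osc}) with $p=\cos$ on the whole $(\omega,\sigma)$
half-plane (Theorem~\ref{th:main}). Let $q$ be the denominator of $\omega/2$ in
lowest terms, with $q=\infty$ for irrational $\omega$. At zero clearance the
first twist is of order six, and for $q\ge3$ it is proportional to
\[
(1-\omega^{-2})^2\,\frac{\cot^3(\pi\omega/2)}{3\cot^2(\pi\omega/2)-1}
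\]
(the pole is the resonance $q=3$). This never vanishes, and it confines all
motions when $q\ge7$. The resonances $q=3,4,5,6$ overcome it and produce
unbounded motions. We also show that for any trigonometric polynomial $p$ the
boundedness at irrational frequencies needs neither an arithmetic condition nor
a condition on the clearance (Theorem~\ref{th:gen}). The same proof removes the
Bruno condition for (\ref{eq:asym}) with such forcing.

In \S\ref{sec:map} we expand the impact map at high velocities and give criteria
for bounded and unbounded motion. The normal form at zero clearance is computed
in \S\ref{sec:nf} and the classification is proved in \S\ref{sec:class}.
Trigonometric polynomial forcing is the subject of \S\ref{sec:gen}.

\section{The impact map at high velocities}\label{sec:map}

Throughout, $p$ is a real trigonometric polynomial of degree at most $N$, with
$N\ge1$, and $\alpha=\pi\omega$. Thus $e^{ik\alpha}=1$ exactly when $q$ divides
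$k$. An impact is recorded by its phase $\phi=\omega t \bmod 2\pi$ and incoming
velocity $v>0$, and the impact map $P$ sends it to the next impact
$(\phi_1,v_1)$. We write $\av f$ for the mean of a periodic function and $\|f\|$
for the sum of the moduli of its Fourier coefficients. The sign $\asymp$ means
that a ratio lies between two positive constants.

\subsection{The expansion of the map}

Put $g=p-\sigma$, $\tilde g=g(\cdot+\alpha)$ and
\[
D_0(\phi)=\int_0^\pi g(\phi+\omega u)\sin u\,du,\qquad
D_1(\phi)=-\int_0^\pi g(\phi+\omega u)\cos u\,du .
\]
Let $\xi$ be the vector made up of $\omega$ and the real Fourier coefficients of
$D_0$, $D_1$ and $\tilde g$.

\begin{lemma}\label{lem:map}
For small $\ep=1/v$ the impact map has the form
\begin{equation}\label{eq:map}
\phi_1=\phi+\alpha+F,\qquad \ep_1=\ep e^{G},\qquad
(F,G)=\sum_{j\ge1}(F_j(\phi),G_j(\phi))\,\ep^j,
\end{equation}
with $F_1=-\omega D_0$ and $G_1=-D_1$. The $F_j,G_j$ are trigonometric
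polynomials of degree at most $Nj$, and their real Fourier coefficients are
polynomials in $\xi$ over $\mathbb Q$. A bound $\|F_j\|+\|G_j\|\le M^j$ holds
locally uniformly for complex $\xi$. The impact map preserves the area
$v\,dv\,d\phi$, and every smooth simple loop around the cylinder at high
velocity meets its image.
\end{lemma}

\pf Let $X=x-\sigma$. At time $\tau$ after the impact,
\[
X=-v\sin\tau+\int_0^\tau\sin(\tau-u)\,g(\phi+\omega u)\,du .
\]
The integral is $O(\tau^2)$, so the next impact occurs at $\tau=\pi+\delta$ with
$\delta=O(\ep)$. The free solution has $X=D_0$ and $\dot X=v+D_1$ at $\tau=\pi$.
Restarting from there gives
\begin{align*}
0&=\sin\delta+\ep\Big[D_0\cos\delta+D_1\sin\delta
+\int_0^\delta\sin(\delta-u)\,\tilde g(\phi+\omega u)\,du\Big],\\
\ep v_1&=\cos\delta+\ep\Big[D_1\cos\delta-D_0\sin\delta
+\int_0^\delta\cos(\delta-u)\,\tilde g(\phi+\omega u)\,du\Big],
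\end{align*}
and $F=\omega\delta$, $G=-\log(\ep v_1)$. Each occurrence of $D_0$, $D_1$ or
$\tilde g$ carries a factor $\ep$. Solving order by order therefore gives the
stated degrees and polynomial dependence. The implicit function theorem, with
$\phi$ real and $\ep,\xi$ complex, and Cauchy's estimate give the bound.

The Hamiltonian $\frac12(\dot X^2+X^2)-gX$ equals $v^2/2$ at the wall. Hence
$v_1^2d\phi_1-v^2d\phi$ is $-2\omega$ times the differential of the action of
the arc between the impacts. So area is preserved, and there is no net area
between a loop and its image.
\epf

The amplitude $(X^2+\dot X^2)^{1/2}$ is continuous through impacts and changes
at a rate of at most $\max|g|$. Grazing and sticking occur only where it is
zero. A motion can therefore become large only through a run of high-velocity
impacts governed by (\ref{eq:map}), and it cannot cross an invariant curve of
$P$ that encircles the cylinder in that region. If such {\em bounding curves}
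exist at arbitrarily high velocities, every motion is bounded. High-velocity
impacts are about $\pi$ apart in time, so growth rates in $t$ and in the number
$n$ of impacts agree.

\subsection{Two criteria}

Below, $(\theta,r)$ denotes coordinates such that $(\theta,1/r)$ is an analytic
change of $(\phi,1/v)$ near the circle $1/v=0$, preserving that circle. Then
$r\asymp v$, the invariant area is comparable to $r\,dr\,d\theta$, and all
remainders are analytic in $(\theta,1/r)$.

We use Moser's small twist theorem \cite{Mo} in the following form. Consider a
map
\[
\theta_1=\theta+\alpha+\eta\,(\beta(\rho)+f_1),\qquad \rho_1=\rho+\eta f_2,
\qquad 1\le\rho\le2,
\]
with $\beta$ smooth and $\beta'\neq0$, under which every loop around the annulus
meets its image. It has an invariant curve around the annulus if $f_1,f_2$ are
small enough in a fixed $C^\ell$ norm. The smallness required does not depend on
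$\alpha$ or on $\eta\in(0,1]$.

\begin{lemma}\label{lem:bdd}
Suppose that for some $j\ge1$ and constants $(\beta,d)\ne(0,0)$ the impact map is
\[
\theta_1=\theta+\alpha+\beta r^{-j}+O(r^{-j-1}),\qquad
r_1=r\big(1-d\,r^{-j}+O(r^{-j-1})\big).
\]
Then there are bounding curves at arbitrarily high velocities.
\end{lemma}

\pf Large circles meet their images, so $d=0$ and $\beta\ne0$. Put $r=R\rho$ and
$\eta=R^{-j}$. Moser's theorem applies for all large $R$, with twist
$\beta\rho^{-j}$ and with $f_1,f_2=O(1/R)$ in $C^\ell$.
\epf

Parts of the next lemma have counterparts for (\ref{eq:asym}) in \cite{AO,LiL}.

\begin{lemma}\label{lem:unb}
Suppose that the impact map is
\begin{equation}\label{eq:res}
\begin{split}
\theta_1&=\theta+\alpha+(2-j)h(\theta)r^{-j}+O(r^{-j-1}),\\
r_1&=r\big(1-h'(\theta)r^{-j}+O(r^{-j-1})\big),
\end{split}
\end{equation}
where $h(\theta+\alpha)=h(\theta)$ and $h(\theta_*)=0>h'(\theta_*)$ for some
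$\theta_*$. Then there is an orbit with $r_n\asymp n^{1/j}$, and no orbit grows
faster. For $j\le2$ an open set of orbits grows at this rate. For $j\ge3$ the
points whose orbits stay in the high-velocity region and tend to infinity form a
set of zero area.
\end{lemma}

\pf We have $r_{n+1}^j-r_n^j=-jh'(\theta_n)+O(1/r_n)$, which gives the upper
bound. Let $\psi_n=\theta_n-n\alpha-\theta_*$. Choose $\eta$ so that $h'<0$ on
$[\theta_*-\eta,\theta_*+\eta]$, and take $R$ large. In the sector
$|\psi|\le\eta$, $r\ge R$, the increments of $r^j$ lie between two positive
constants. It suffices to find orbits that stay in this sector.

For $j=1$ the steps in $\psi$ are small and point inwards where
$\eta/2\le|\psi|\le\eta$, so the sector is forward invariant. For $j=2$ the
steps are $O(r_n^{-3})$ and their sum is $O(1/R)$, so orbits that start with
$|\psi|\le\eta/2$ stay in it.

For $j\ge3$ the steps point strictly outwards at $\psi=\pm\eta$. On the segment
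$r=R$, $|\psi|\le\eta$, consider the points whose orbits first leave with
$\psi>\eta$, and those whose orbits first leave with $\psi<-\eta$. These two
sets are disjoint and relatively open, and each contains an endpoint. By
connectedness some point never leaves.

Finally, let $L_R$ be the set of points with $r\le R$ whose later iterates all
have $r>R$ and tend to infinity. It lies in an annulus of width $O(R^{1-j})$, so
its area is $O(R^{2-j})$. For $R'>R$, following orbits maps $L_R$ into $L_{R'}$
injectively and preserves area. Letting $R'\to\infty$ shows that $L_R$ has zero
area when $j\ge3$. Every escaping orbit meets $L_R$ for all large integers $R$.
\epf

\section{The normal form at zero clearance}\label{sec:nf}

Let $p=\cos$ and $\omega\ne1$. The variable $y=x-\gamma\cos\omega t$ is a free
oscillator that hits a moving wall at $a=\sigma-\gamma\cos\omega t$ \cite{La}.
The quantity $z=(y+i\dot y)e^{it}$ is constant between impacts. Just before
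$(+)$ and just after $(-)$ an impact it equals
\begin{equation}\label{eq:z}
z_\pm=\big(a+i(\dot a\pm v)\big)e^{it}.
\end{equation}
This is Boyland's description of the oscillator as a dual billiard \cite{Bo}.

For the rest of this section $\sigma=0$ and $\omega$ is not an integer, so
$q\geq3$. Set
\[
\nu=1-\omega^{-2},\qquad b=\cot(\alpha/2).
\]
Both are finite and non-zero. We shall find coordinates in which $P$ is a rigid
rotation up to a perturbation of order three.

For a Hamiltonian $K(\theta,r)$, let $\Phi_K$ be the time-one map of
$\dot\theta=K_r/r$, $\dot r=-K_\theta/r$, and let $\Rot$ be the rotation by
$\alpha$. A term has {\em order} $j$ if it changes $\theta$ and $\log r$ by
$O(r^{-j})$. The Hamiltonian $r^{2-j}h(\theta)$ has order $j$, and composing its
time-one map with $\Rot$ gives a map of the form (\ref{eq:res}).

\begin{lemma}\label{lem:K}
There are coordinates in which $P=\Rot\circ\Phi_K$ up to terms of order seven,
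where $K=\sum_{j=3}^6r^{2-j}K_j(\theta)$ and
\begin{align*}
K_3&=\frac{\nu}{12}(3\cos\theta+\cos3\theta),\qquad
K_4=\frac{\nu b}{6}(\cos2\theta+\cos4\theta),\\
K_5&=\frac{\nu(80b^2-8-\nu)}{320}\cos5\theta+[\cos\theta,\cos3\theta],\\
K_6&=-\frac{\nu^2b}{32}+\nu b\Big(\frac{b^2}{3}-\frac{8+\nu}{80}\Big)\cos6\theta
+[\cos2\theta,\cos4\theta].
\end{align*}
Square brackets denote linear combinations that will not be needed.
\end{lemma}

\pf After a shift of phase by $\pi$ if necessary, $a=|\gamma|\cos\phi$. Write
$s=\sin\phi$ and $c=\cos\phi$, and in this proof rescale $\ep$ to
$\ep=|\gamma|\omega/v$. Then (\ref{eq:z}) becomes
$z_\pm=\pm i|\gamma|\omega R_\pm e^{i\tau_\pm}$, where
\[
R_\pm e^{i(\tau_\pm-t)}=\ep^{-1}\big(1\mp\ep(s+ic/\omega)\big)
\]
and $\tau_\pm-t$ is small. The next impact has $R_+'=R_-$ and
$\tau_+'=\tau_-+\pi$. So the variables $w_\pm=R_\pm e^{i\omega\tau_\pm}$ satisfy
$w_+'=e^{i\alpha}w_-$. Explicitly, $w_\pm=\ep^{-1}e^{i\phi}f(\pm\ep)$ with
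\[
f(\ep)=\big(1-\ep(s+ic/\omega)\big)^{(1+\omega)/2}
\big(1-\ep(s-ic/\omega)\big)^{(1-\omega)/2}=\sum_{n\ge0}f_n\ep^n .
\]
Put $Q=1-\nu c^2$. Logarithmic differentiation gives
$(1-2s\ep+Q\ep^2)f'=(Q\ep-s-ic)f$, that is,
\[
(n+1)f_{n+1}=\big((2n-1)s-ic\big)f_n-(n-2)Qf_{n-1}.
\]
Starting from $f_0=1$ we obtain
\begin{align*}
f_1&=-(s+ic),\qquad f_2=-\tfrac12\nu c^2,\qquad f_3=f_2\,(s-\tfrac13ic),\\
f_4&=f_2\,\big(s^2-\tfrac13c^2+\tfrac14\nu c^2-\tfrac23isc\big),\\
f_5&=f_2\,\big(s^3-sc^2+\tfrac34\nu sc^2
-i(s^2c-\tfrac15c^3+\tfrac{11}{60}\nu c^3)\big).
\end{align*}
Since $e^{i\phi}f_1=-i$, we have $w_--w_+=2i+\Delta$ with
\[
e^{-i\phi}\Delta=-2(f_3\ep^2+f_5\ep^4)+O(\ep^6).
\]
We express $\Delta$ through the midpoint $w=(w_++w_-)/2=Re^{i\vartheta}$. As
$f_2$ is real, $\vartheta=\phi+O(R^{-4})$ and
$\ep^2=R^{-2}(1-\nu c^2R^{-2}+O(R^{-4}))$. With an error $O(R^{-6})$, and with
$s,c$ now evaluated at $\vartheta$,
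\[
e^{-i\vartheta}\Delta=\nu c^2\left[\frac{s-\frac13ic}{R^2}
+\frac{s^3-sc^2-\frac14\nu sc^2-i(s^2c-\frac15c^3-\frac3{20}\nu c^3)}{R^4}\right].
\]
The right-hand side is $iS_R-S_\vartheta/R$ for
\[
S=\frac{\nu c^3}{3R}+\frac{\nu}{R^3}\Big(\frac{c^3}{3}-\frac{8+\nu}{20}c^5\Big).
\]
So $\Delta$ is the Hamiltonian vector field of $S$ at $w$, up to $O(R^{-6})$.

Now let $\zeta=re^{i\theta}=w_++i+b$. The identity $e^{i\alpha}(i-b)+i+b=0$ gives
\[
\zeta'=e^{i\alpha}(\zeta+\Delta),\qquad w=\zeta+\tfrac12\Delta-b .
\]
Thus $\zeta\mapsto\zeta+\Delta$ is, up to $O(r^{-6})$, one step of the implicit
midpoint rule for the Hamiltonian $S(\zeta-b)$. The vector field is $O(r^{-2})$,
so this step differs from the time-one map by $O(r^{-8})$.

It remains to expand $S(\zeta-b)$. Writing $c^3$ and $c^5$ in harmonics,
\[
S=\mathrm{Re}\left[\frac{\nu}{12}\Big(\frac3w+\frac{w}{\bar w^2}\Big)
-\frac{\nu^2}{32}\frac1{w\bar w^2}-\frac{\nu(8+3\nu)}{192}\frac1{\bar w^3}
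-\frac{\nu(8+\nu)}{320}\frac{w}{\bar w^4}\right].
\]
At $w=\zeta-b$ the binomial series turns the first term into
\[
\frac{\nu}{12}\sum_{n\ge0}\frac{b^n}{r^{n+1}}
\big((3-n)\cos(n+1)\theta+(n+1)\cos(n+3)\theta\big).
\]
Up to $O(r^{-5})$, the real parts of the other three monomials are
\begin{align*}
\mathrm{Re}\,w^{-1}\bar w^{-2}&=r^{-3}\cos\theta+b\,r^{-4}(1+2\cos2\theta),\\
\mathrm{Re}\,\bar w^{-3}&=r^{-3}\cos3\theta+3b\,r^{-4}\cos4\theta,\\
\mathrm{Re}\,w\bar w^{-4}&=r^{-3}\cos5\theta+b\,r^{-4}(4\cos6\theta-\cos4\theta).
\end{align*}
Collecting powers of $r$ gives $K_3,\dots,K_6$.
\epf

\begin{lemma}\label{lem:nf}
There are coordinates in which $P$ has the form (\ref{eq:res}) with
$j=\min(q,6)$ and
\[
h(\theta)=\begin{cases}
\frac{1}{12}\nu\cos3\theta,&q=3,\\[2pt]
\frac16\nu b\cos4\theta,&q=4,\\[2pt]
\frac1{320}\nu(80b^2-8-\nu)\cos5\theta,&q=5,\\[2pt]
\nu b\big(-\frac{1}{64}\nu+\frac1{80}(72-\nu)\cos6\theta\big),&q=6,\\[4pt]
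-\dfrac{\nu^2b^3}{24(3b^2-1)},&7\le q\le\infty .
\end{cases}
\]
\end{lemma}

\pf Let $\{A,B\}=(A_\theta B_r-A_rB_\theta)/r$. Orders add under this bracket,
and $\Phi_A\circ\Phi_B$ has Hamiltonian $A+B+\frac12\{A,B\}+\cdots$. With
$\chi^+=\chi\circ\Rot$, conjugation by $\Phi_\chi$ replaces $K$ by
\[
K+\chi-\chi^++\tfrac12\big(\{K,\chi\}-\{\chi^+,K\}-\{\chi^+,\chi\}\big)+\cdots .
\]
We can therefore remove, order by order, every harmonic not divisible by $q$.
The brackets have order at least six, so the cases $q=3,4,5$ are read off from
Lemma~\ref{lem:K}.

For $q\ge6$ the only bracket of order six comes from the removal of $K_3$. There
$\chi^+-\chi=K_3/r$, and so
\[
\chi+\chi^+=\frac{\Lambda}{r},\qquad
\Lambda=\frac{\nu}{12}(3b\sin\theta+b_3\sin3\theta),\qquad
b_3=\cot\frac{3\alpha}2=\frac{b^3-3b}{3b^2-1}.
\]
The bracket terms reduce to
\[
\tfrac14\{K_3/r,\Lambda/r\}=\frac{K_3\Lambda'-K_3'\Lambda}{4r^4}
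=\frac1{r^4}\Big(\frac{\nu^2(3b+b_3)}{192}+[\cos2\theta,\cos4\theta]\Big).
\]
Adding the mean of $K_6$ gives
\[
\frac{\nu^2(b_3-3b)}{192}=-\frac{\nu^2b^3}{24(3b^2-1)} .
\]
For $q\ge7$ nothing else survives. For $q=6$ the $\cos6\theta$ term of $K_6$
also survives, and $b^2=3$.
\epf

\section{Bounded and unbounded motion}\label{sec:class}

\begin{theorem}\label{th:main}
Let $p=\cos$. The impact oscillator has an unbounded motion if and only if one
of the following holds:
\begin{enumerate}
\item[(i)] $\omega$ is an even integer and $|\sigma|\le|\gamma|$;
\item[(ii)] $\sigma=0$ and $\omega=1$;
\item[(iii)] $\sigma=0$ and $q\in\{3,4,5,6\}$.
\end{enumerate}
For all other parameters there are bounding curves at arbitrarily high
velocities.

In case (i) with $|\sigma|=|\gamma|$ there are orbits with $v_n\asymp n^{2/3}$.
In the remaining unbounded cases there are orbits with $v_n\asymp n^{1/q}$, and
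none grows faster. These orbits contain an open set in cases (i) and (ii). In
case (iii) the high-velocity orbits that tend to infinity fill a set of zero
area.
\end{theorem}

\pf We begin with $\sigma=0$ and $q\ge2$.

\medskip\noindent{\em The case $\sigma=0$, $q\ge7$.}
In Lemma~\ref{lem:nf}, $h$ is a non-zero constant, so Lemma~\ref{lem:bdd}
applies.

\medskip\noindent{\em The case $\sigma=0$, $3\le q\le6$.}
By Lemma~\ref{lem:unb} it is enough that $h$ has simple zeros of both slopes.
This is clear for $q=3$ and $q=4$. For $q=5$ the number $b^2=1\pm2/\sqrt5$ is
irrational while $\nu$ is rational, so $80b^2-8-\nu\ne0$. For $q=6$ we have
$\omega\ge1/3$. Hence $-8\le\nu<1$ and
\[
\frac{|\nu|}{64}\le\frac18<\frac{72-\nu}{80},
\]
so the resonant term exceeds the twist.

\medskip\noindent{\em The case $\sigma=0$, $\omega=3,5,7,\dots$.}
Every free solution satisfies $x(t+\pi)=-x(t)$. At high velocities the impact
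map is therefore exactly $(\phi,v)\mapsto(\phi+\pi,v)$, and all large circles
are invariant.

\medskip\noindent{\em The case $\sigma=0$, $\omega=1$.}
With $s=\sin\phi$ and $c=\cos\phi$, the motion after an impact is
$x=\frac12\tau\sin(\phi+\tau)-(v+\frac12s)\sin\tau$. Put $k=\pi/2$. Expanding
$x=0$ and $\dot x=v_1$ at $\tau=\pi+\delta$ gives
\[
\delta=\frac{ks}{v}+\frac{k^2sc}{v^2}+O(v^{-3}),\qquad
v_1=v-kc+\frac{\frac12k^2s^2-ksc}{v}+O(v^{-2}).
\]
For $w=ve^{i\phi}$ this reads $w_1=-(w-k-ksc\,e^{i\phi}/v)+O(v^{-2})$. In the
coordinate $\zeta=re^{i\theta}=w-k/2$ it becomes
\[
\zeta_1=-\zeta\Big(1-\frac{\pi\sin2\theta}{4r^2}+O(r^{-3})\Big).
\]
This is (\ref{eq:res}) with $j=2$ and $h=-\frac\pi8\cos2\theta$, so
Lemma~\ref{lem:unb} applies.

\medskip\noindent{\em The case $\sigma\ne0$, $q\ne1$.}
This is Lamba's theorem \cite{La}. Since $e^{i\alpha}\neq1$, a change of
coordinates of order one removes the harmonics $\pm1$ from $F_1$ and $G_1$. It
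leaves $(\beta,d)=(2\omega\sigma,0)$ in Lemma~\ref{lem:bdd}.

\medskip\noindent{\em The case $q=1$, $|\sigma|\ne|\gamma|$.}
With $a(\phi)=\sigma-\gamma\cos\phi$ we find $D_0=-2a$ and $D_1=-2\omega a'$. So
(\ref{eq:map}) is (\ref{eq:res}) with $(\theta,r)=(\phi,v)$, $j=1$ and
$h=2\omega a$. If $|\sigma|<|\gamma|$, Lemma~\ref{lem:unb} recovers the
unbounded motions of \cite{La}. If $|\sigma|>|\gamma|$ we follow the idea of
Ortega's resonant twist theorem \cite{O99} and set
\[
r=v|a(\phi)|,\qquad \theta=\av{a^{-2}}^{-1}\int_0^\phi a^{-2}.
\]
Then $r_1=r+O(1/r)$ and $\theta_1=\theta+\beta/r+O(r^{-2})$ with $\beta\ne0$,
and Lemma~\ref{lem:bdd} applies.

\medskip\noindent{\em The case $q=1$, $|\sigma|=|\gamma|$.}
The wall position has period $\pi$ in $t$ and has a double zero. Measuring $t$
from that zero, modulo $\pi$, we have $a=kt^2(1+O(t^2))$ with $k\ne0$, and
$t_1=t+\delta$. Equating $z_-$ in (\ref{eq:z}) with the next $z_+$ gives the
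exact relations
\begin{align*}
(v+v_1+\dot a_1-\dot a)\tan(\delta/2)&=a+a_1,\\
v_1-v&=-(\dot a+\dot a_1)-(a_1-a)\tan(\delta/2).
\end{align*}
As $a_1-a=O(\delta)$, the first relation shows that $\delta=O(t^2/v)$. Put
$u=|t|/v$ and suppose that $kt<0$, with $|t|$ and $1/v$ small. Substituting
back,
\[
\frac{v_1}{v}=1+4|k|u\big(1+O(t^2+u)\big),\qquad
\frac{t_1}{t}=1-2|k|u\big(1+O(t^2+u)\big).
\]
So $v$ increases, $|t|$ decreases and $t$ keeps its sign. The estimates
therefore hold along the whole forward orbit. In one step $\log(vt^2)$ changes
by $O(u(t^2+u))$. This is $O(u|t|)$ and hence $O(|t|-|t_1|)$, so the total
change is bounded. Thus $v_nt_n^2\asymp1$ and
$v_{n+1}-v_n\asymp v_n^{-1/2}$, which gives $v_n\asymp n^{2/3}$.
\epf

At zero clearance, then, the frequencies in $(0,2]$ that allow unbounded motion
are
\[
\tfrac13,\ \tfrac25,\ \tfrac12,\ \tfrac23,\ \tfrac45,\ 1,\ \tfrac65,\
\tfrac43,\ \tfrac32,\ \tfrac85,\ \tfrac53,\ 2 .
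\]
The list repeats with period two, except that the odd integers above one drop
out. The parameters $\sigma=0$, $\omega=2.8$, used in \cite{La} to illustrate a
partial barrier, have $q=5$. They admit motions growing like $t^{1/5}$, and so
have no bounding curves at high velocities. The other zero-clearance examples
there, $\omega=2.85$ and $\omega=5.3$, have only bounded motions.

\section{General periodic forcing}\label{sec:gen}

With several harmonics in the forcing we have no formula showing that some twist
coefficient is non-zero. We show instead that if all of them vanish at an
irrational frequency, then the impact map is conjugate to a rotation.

\begin{theorem}\label{th:gen}
Let $p$ be a real trigonometric polynomial and let $\sigma$ be any real number.
There is a set $\mathcal E$ of rational numbers, finite in every bounded
interval, such that all motions of (\ref{eq:osc}) are bounded for every positive
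$\omega\notin\mathcal E$.
\end{theorem}

We regard $\alpha$ and $\xi$ in (\ref{eq:map}) as independent parameters, and
$q$ now denotes the order of $e^{i\alpha}$. Consider the formal substitution
\[
\Psi(\theta,\ep)=(\theta+U,\ep e^{W}),\qquad
(U,W)=\sum_{j\ge1}(U_j(\theta),W_j(\theta))\,\ep^j,
\]
defined by $\av{U_j}=\av{W_j}=0$ and
\begin{equation}\label{eq:rec}
U\circ\Rot-U=F\circ\Psi-\av{F\circ\Psi},\qquad
W\circ\Rot-W=G\circ\Psi-\av{G\circ\Psi}.
\end{equation}
At order $j$ the right-hand sides involve only earlier coefficients. So
$U_j,W_j$ are trigonometric polynomials of degree at most $Nj$, determined
whenever $q>Nj$. Let $\beta_j$ and $d_j$ be the coefficients of $\ep^j$ in
$\av{F\circ\Psi}$ and $\av{G\circ\Psi}$. Solving (\ref{eq:rec}) introduces only
the factors $\cot(k\alpha/2)$. Hence $\beta_j$ and $d_j$ are polynomials in
$\xi$ whose coefficients are rational functions of $\tan(\alpha/2)$ over
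$\mathbb Q$.

If $(\beta_j,d_j)$ is the first non-zero pair and $q>Nj$, then truncating $\Psi$
after order $j$ puts the impact map in the form of Lemma~\ref{lem:bdd}. If all
pairs vanish, then $P\circ\Psi=\Psi\circ\Rot$ formally. Two lemmas deal with this
case. The first is the argument of R\"ussmann \cite{Ru}, used for
(\ref{eq:asym}) in \cite{LL21}.

\begin{lemma}\label{lem:dio}
Let $\alpha$ be real, with $|e^{ik\alpha}-1|\ge c|k|^{-\kappa}$ for some
$c,\kappa>0$ and all $k\ne0$. If all $\beta_j,d_j$ vanish, then $P$ is
analytically conjugate to $\Rot$ near $\ep=0$.
\end{lemma}

\pf In the coordinates $(\theta,\log\ep)$ write $P=\Rot+f$. Suppose that
$f=O(\ep^m)$ and that $|f|\le E$ on
$D(\ell,\varrho)=\{|\mathrm{Im}\,\theta|<\ell,\ |\ep|<\varrho\}$. The terms of
order below $m$ in a formal conjugacy are independent of $\theta$. They commute
with $\Rot$ and can be divided out. The conjugacy equation then shows that
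$\av f=O(\ep^{2m})$.

Solve $\chi\circ\Rot-\chi=f-\av f$ by Fourier series, so that
$|\chi|\le C\delta^{-\kappa-1}E$ on $D(\ell-\delta,\varrho)$. If this bound is a
small multiple of $\delta$, then $\mathrm{id}+\chi$ conjugates $P$ to
$\Rot+\hat f$, with $\hat f=O(\ep^{2m})$ and $|\hat f|\le1$ on
$D(\ell-4\delta,\varrho e^{-4\delta})$. By the Schwarz lemma we get
$|\hat f|\le\hat E$, for any chosen $\hat E<1$, on multiplying the radius by
$\hat E^{1/(2m)}$.

Iterate with $m_n=2^n$, $\delta_n=2^{-n-4}$ and $E_n=c'\delta_n^{\kappa+3}$,
where $c'$ is small, starting from $\ell=1$ and a small $\varrho$. The domains
contain a fixed neighbourhood of the real circle $\ep=0$, because
$\sum4\delta_n=\frac12$ and $\prod E_n^{2^{-n}}>0$. The corrections are
$O(\delta_n^2)$ and their derivatives are $O(\delta_n)$, so the compositions
converge to a real analytic conjugacy.
\epf

The second lemma needs no small-divisor condition. Its last step uses potential
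theory in a parameter, an idea going back to Il'yashenko and developed by
P\'erez-Marco \cite{PM}.

\begin{lemma}\label{lem:fam}
Let $\xi(\alpha)$ be real analytic near a real point $\alpha_0$ at which $q>2N$.
Suppose that the maps $P(\alpha,\xi(\alpha))$ preserve area, and that all
$\beta_j,d_j$ vanish identically along this family. Then
$P(\alpha_0,\xi(\alpha_0))$ is analytically conjugate to $\Rot$ near $\ep=0$.
\end{lemma}

\pf Take a closed complex disc of radius $\varrho\le1$ about $\alpha_0$ on which
$\xi$ is holomorphic and which contains no point with $q\le2N$. The coefficients
of $\Psi$ are meromorphic there, with possible poles only at real resonant
values of $\alpha$.

We first show that there are no poles. Suppose that $\alpha_1$ is one, with
$e^{i\alpha_1}$ of order $q$, and let $j$ be the first order at which it occurs.
Then $Nj\ge q>2N$, so $j\ge3$. Conjugate $P$ by the truncation of $\Psi$ to
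orders below $j$. The result has the form (\ref{eq:map}) with
$\tilde F,\tilde G=O(\ep^j)$, and its coefficients are holomorphic at
$\alpha_1$. It is formally conjugated to $\Rot$ by a map
$\tilde\Psi=\mathrm{id}+O(\ep^j)$ with leading coefficients $U_j,W_j$. Thus
\[
U_j(\theta+\alpha)-U_j(\theta)=\tilde F_j,\qquad
W_j(\theta+\alpha)-W_j(\theta)=\tilde G_j,
\]
and the pole is simple. The residues $\hat U,\hat W$ of $U_j,W_j$ are real, have
mean zero and contain only harmonics divisible by $q$. If $\Pi$ is the
projection onto such harmonics, then at $\alpha_1$
\[
\hat U'=\Pi\tilde F_j,\qquad \hat W'=\Pi\tilde G_j .
\]

The conjugated map preserves an area form $\mu\,\ep^{-3}d\ep\,d\theta$ with
$\mu=1+\sum\mu_i(\theta)\ep^i$. At order $j$ this says
\[
\mu_j(\theta+\alpha)-\mu_j(\theta)+\tilde F_j'+(j-2)\tilde G_j=0 .
\]
Applying $\Pi$ at $\alpha_1$ and integrating gives $\hat U'=-(j-2)\hat W$.

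The conjugacy equation also forces $\tilde F\circ\tilde\Psi$ to have mean zero.
At order $2j$ this says
\[
\av{\tilde F_{2j}+\tilde F_j'U_j+j\tilde F_jW_j}=0 .
\]
Taking the residue at $\alpha_1$,
\[
0=\av{\hat U''\hat U+j\hat U'\hat W}=-2(j-1)(j-2)\av{\hat W^2}.
\]
Hence $\hat W=0$ and $\hat U=0$, a contradiction.

Next we estimate $\Psi$ off the real axis. If $\eta=|\mathrm{Im}\,\alpha|>0$,
then $|e^{ik\alpha}-1|\ge\eta/2$ for all $k\ne0$. Let
$Y_n=\sum_{j\le n}(\|U_j\|+\|W_j\|)\ep^j$ for $\ep>0$. The norm is
submultiplicative, so (\ref{eq:rec}) and Lemma~\ref{lem:map} give
\[
Y_n\le\frac2\eta\sum_{j\ge1}\big(M\ep\,e^{NY_{n-1}}\big)^j,
\]
with one $M$ for the whole disc. By induction $Y_n\le1$ at
$\ep=\eta/(4Me^N)$. Therefore $\|U_j\|+\|W_j\|\le(4Me^N/\eta)^j$.

Any Fourier coefficient $\lambda(\alpha)$ of $U_j$ or $W_j$ is holomorphic on
the disc, so $\log|\lambda|$ is subharmonic. Averaging over the boundary circle,
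\[
\log|\lambda(\alpha_0)|\le\frac{j}{2\pi}\int_0^{2\pi}
\log\frac{4Me^N}{\varrho|\sin t|}\,dt=j\log\frac{8Me^N}{\varrho}.
\]
Since $U_j$ and $W_j$ have degree at most $Nj$, the series $\Psi$ converges at
$\alpha_0$. It satisfies the conjugacy equation there by continuity.
\epf

\noindent{\bf Proof of Theorem~\ref{th:gen}}\ \
First let $\omega$ be irrational, with parameters $(\alpha_0,\xi_0)$. If some
$(\beta_j,d_j)$ is non-zero, Lemma~\ref{lem:bdd} applies. Suppose that all
vanish. It suffices to show that $P$ is analytically conjugate to $\Rot$, since
the circles $\ep=\mathrm{const}$ then give bounding curves.

By Baker's theorem \cite[Theorem 3.1]{Ba}, an algebraic number $e^{i\alpha_0}$
that is not a root of unity satisfies $|e^{ik\alpha_0}-1|\ge c|k|^{-\kappa}$ for
some $c,\kappa>0$ and all $k\ne0$. So Lemma~\ref{lem:dio} covers the case in
which $e^{i\alpha_0}$ is algebraic.

Otherwise $\tau_0=\tan(\alpha_0/2)$ is transcendental. Complete it to a
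transcendence basis of the real field $\mathbb Q(\tau_0,\xi_0)$, and let
$\mathbb K$ be the field generated by the other elements of the basis. By the
primitive element theorem $\mathbb Q(\tau_0,\xi_0)=\mathbb K(\tau_0)(y_0)$. Here
$y_0$ is a simple real root of $Q(\tau_0,\cdot)$ for some monic irreducible
$Q\in\mathbb K(\tau)[y]$. Also $\xi_0=\Xi(\tau_0,y_0)$, where the components of
$\Xi$ lie in $\mathbb K(\tau)[y]$. No non-zero denominator in $\mathbb K[\tau]$
vanishes at $\tau_0$. So $y_0$ continues to a real analytic root $y(\tau)$ near
$\tau_0$, and we set $\xi(\tau)=\Xi(\tau,y(\tau))$.

If $H\in\mathbb Q[\tau,\xi]$ vanishes at $(\tau_0,\xi_0)$, then $Q$ divides
$H(\tau,\Xi(\tau,y))$. So $H$ vanishes along the whole curve $\xi(\tau)$. After
clearing denominators, the conditions $\beta_j=d_j=0$ are relations of this
kind. So is preservation of area, which is the identity
\[
e^{-2G}\det\frac{\partial(\phi+F,\log\ep+G)}{\partial(\phi,\log\ep)}=1
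\]
read coefficient by coefficient. The family with $\tau=\tan(\alpha/2)$ therefore
satisfies the hypotheses of Lemma~\ref{lem:fam}. Its other members need not come
from any oscillator. This finishes the irrational case.

For rational frequencies we use the physical family, in which
$\alpha=\pi\omega$ and $\xi$ is an entire function of $\omega$. Along it
$\beta_j$ and $d_j$ are meromorphic on $\mathbb C$. If they all vanish
identically, Lemma~\ref{lem:fam} gives boundedness whenever $q>2N$. If not, let
$j$ be the first index for which the pair is not identically zero. Then
Lemma~\ref{lem:bdd} applies unless $q\le Nj$ or $\beta_j=d_j=0$ at $\omega$. In
either case only finitely many frequencies in each bounded interval are
excluded.
\epf

The proof applies also to the asymmetric oscillator (\ref{eq:asym}). A swing
between consecutive zeros of $x$ is described as in Lemma~\ref{lem:map}, with
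$\pi$, $\sin\delta$ and $\cos\delta$ replaced by $\pi/\sqrt A$,
$\sin(\sqrt A\delta)/\sqrt A$ and $\cos(\sqrt A\delta)$, or by the same
expressions in $B$. The Taylor coefficients in $\delta$ are polynomials in $A$
or $B$. The composition of two swings thus has all the properties in
Lemma~\ref{lem:map}, with $\alpha=\pi\omega(A^{-1/2}+B^{-1/2})$ and with $\xi$
enlarged by $A$, $B$ and the phase-shifted data of the second swing. Hence for
trigonometric polynomial $p$ all solutions of (\ref{eq:asym}) are bounded
whenever $\omega(A^{-1/2}+B^{-1/2})$ is irrational.

The argument relies on $\xi$ having finitely many components. It says nothing
about forcing with infinitely many harmonics, and so it complements the
$C^{2+\epsilon}$ theorem of \cite{La} without containing it.

\begin{thebibliography}{99}
\bibitem{AO} J.~M. Alonso and R. Ortega, Roots of unity and unbounded motions of
an asymmetric oscillator, {\em J. Differential Equations} 143 (1998) 201--220.
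\bibitem{Ba} A. Baker, {\em Transcendental Number Theory}, Cambridge University
Press, 1975.
\bibitem{Bo} P. Boyland, Dual billiards, twist maps and impact oscillators,
{\em Nonlinearity} 9 (1996) 1411--1438.
\bibitem{La} H. Lamba, Chaotic, regular and unbounded behaviour in the elastic
impact oscillator, {\em Physica D} 82 (1995) 117--135; arXiv:chao-dyn/9310004.
\bibitem{LL21} M. Li and X. Li, Boundedness in asymmetric oscillations under the
non-resonant case, {\em J. Differential Equations} 274 (2021).
\bibitem{LL24} M. Li and X. Li, The existence of unbounded solutions of
asymmetric oscillations in the degenerate resonant case, {\em Proc. Roy. Soc.
Edinburgh Sect. A} 154 (2024) 285--303.
\bibitem{LiL} Y. Liang and X. Li, Bounded and unbounded solutions of asymmetric
oscillations in the completely degenerate resonant case, arXiv:2611.35778 (2026).
\bibitem{Mo} J. Moser, On invariant curves of area-preserving mappings of an
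annulus, {\em Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1962) 1--20.
\bibitem{O99} R. Ortega, Boundedness in a piecewise linear oscillator and a
variant of the small twist theorem, {\em Proc. London Math. Soc.} 79 (1999)
381--413.
\bibitem{O01} R. Ortega, Invariant curves of mappings with averaged small twist,
{\em Adv. Nonlinear Stud.} 1 (2001) 14--39.
\bibitem{O02} R. Ortega, Dynamics of a forced oscillator having an obstacle, in
{\em Variational and Topological Methods in the Study of Nonlinear Phenomena},
Birkh\"auser, 2002.
\bibitem{PM} R. P\'erez-Marco, Total convergence or general divergence in small
divisors, {\em Comm. Math. Phys.} 223 (2001) 451--464.
\bibitem{QS} D. Qian and X. Sun, Invariant tori for asymptotically linear impact
oscillators, {\em Sci. China Ser. A} 49 (2006) 669--687.
\bibitem{Ru} H. R\"ussmann, Stability of elliptic fixed points of analytic
area-preserving mappings under the Bruno condition, {\em Ergodic Theory Dynam.
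Systems} 22 (2002) 1551--1573.
\bibitem{Zh} V. Zharnitsky, Invariant tori in Hamiltonian systems with impacts,
{\em Comm. Math. Phys.} 211 (2000) 289--302.
\end{thebibliography}
\end{document}
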